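\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[Short proofs of the LIL for the capacity of the range]{Capacity of the range of random walk:\\ Short proofs of the laws of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the $\limsup$ and $\liminf$ laws of the iterated logarithm (LIL) of Dembo and Okada for the capacity of the range of simple random walk on $\Z^d$, for every $d\ge3$ and with the same constants. For $d=3$ we find both tails of the capacity on the logarithmic scale, without coupling to Brownian motion. The lower tail comes from the fact that a bounded increasing quantity can grow appreciably only a bounded number of times. For $d=4$ an explicit supermartingale replaces the moment computations, and for $d\ge5$ one maximal inequality reduces the problem to independent variables.
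\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(S_t)_{t\ge0}$ be the simple random walk (SRW) on $\Z^d$, $d\ge3$. The capacity of a finite set $A$ is the sum of its escape probabilities,
\[
\ca(A):=\sum_{x\in A}P^x(S_t\notin A\text{ for all }t\ge1).
\]
We write $\R(a,b]:=\{S_t:a<t\le b\}$ and $\R_n:=\R(0,n]$, and we study $R_n:=\ca(\R_n)$. Jain and Orey \cite{JO68} proved that $R_n/n$ has an almost sure limit, which is positive exactly when $d\ge5$. Limit laws were found by Chang \cite{Ch} for $d=3$, by Asselah, Schapira and Sousi \cite{ASS4,ASSd} for $d=4$ and $d\ge6$, and by Schapira \cite{Sch} for $d=5$.

The almost sure fluctuations are described by three theorems of Dembo and Okada \cite{DO}, all of which we prove here. Below, $\log_k$ is the $k$-fold iterated logarithm and $\ov X:=X-EX$.

\begin{thm}\label{T3}
For $d=3$, almost surely,
\[
\limsup_{n\to\infty}\frac{R_n}{h_3(n)}=1,\qquad \liminf_{n\to\infty}\frac{R_n}{\hat h_3(n)}=1,
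\]
where
\[
h_3(n):=\frac{\sqrt6\,\pi}{9}\,\frac{\sqrt{n\log_2n}}{\log_3n},\qquad
\hat h_3(n):=\frac{\sqrt6\,\pi^2}{9}\sqrt{\frac n{\log_2n}}.
\]
\end{thm}

\begin{thm}\label{T4}
For $d=4$ there is a non-random $c_\star\in(0,\infty)$ such that, almost surely,
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{\ov R_n}{h_d(n)}=1,\qquad \liminf_{n\to\infty}\frac{\ov R_n}{\hat h_d(n)}=-1,
\end{equation}
where
\[
h_4(n):=\frac{\pi^2}{8}\frac{n\log_3n}{(\log n)^2},\qquad \hat h_4(n):=c_\star\frac{n\log_2n}{(\log n)^2}.
\]
\end{thm}

\begin{thm}\label{T5}
For $d\ge5$, \eqref{lil} holds almost surely with
\[
h_d(n)=\hat h_d(n):=\sigma_d\sqrt{2n(1+1_{\{d=5\}}\log n)\log_2n},
\]
where $\sigma_d>0$ is the constant in the variance asymptotics \eqref{in5}.
\end{thm}

Theorem \ref{T3} follows from two tail estimates.

\begin{prop}\label{P3}
Let $d=3$. For each fixed $a>0$, as $n\to\infty$,
\begin{equation}\label{up3}
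P\big(R_n\ge a\,h_3(n)\big)=(\log n)^{-a^2+o(1)}.
\end{equation}
Moreover, as $\rho\to\infty$ and $n/\rho^2\to\infty$,
\begin{equation}\label{low3}
P\Big(R_n\le\frac{2\pi}3\rho\Big)=\exp\Big(-(1+o(1))\frac{\pi^2n}{6\rho^2}\Big).
\end{equation}
\end{prop}

We next compare our arguments with the earlier ones. For the $\limsup$ at $d=3$, the proof in \cite{DO} conditions on a distant endpoint and shows, by Gaussian approximation of crossing probabilities, that the path stays above a line. Adhikari and Okada \cite{AO3} refine that scheme to obtain a functional LIL. We use Cram\'er's change of measure instead. The steps then remain independent, and one first moment suffices. For the matching upper bound we keep the chain of balls of \cite{DO}, and bound its capacity by putting a unit mass at each center.

For the $\liminf$ at $d=3$, \cite{DO} relies on Chang's coupling and on large deviations of the Wiener sausage. We need neither. If $R_n=O(\rho)$, then all but boundedly many time blocks of length of order $\rho^2$ add almost nothing to the capacity. During such a block the walk must stay where the equilibrium potential of its past is close to one, and an eigenvalue bound gives the cost of doing so. The isocapacitary inequality that enters this bound is also used in \cite{DO}. The use of the Faber--Krahn inequality for the range goes back to Donsker and Varadhan \cite{DV}, and its transfer to the lattice by interpolation is standard (see \cite{BC}).

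\begin{rem}
In \cite[Section 3.4]{DO}, the $n^{1/2-\delta}$-neighborhood of the Brownian path is asserted to have volume at least of order $(n/\log_2n)^{3/2}$. This step appears to be in error. The mean of that volume is $O(n^{3/2-\delta})$, and the deviation estimate quoted there for $f(t)=o(t^{2/3})$ is applied with $f(t)$ of order $t/\log_2t$. Our proof of \eqref{low3} confirms the stated $\liminf$ by a different route.
\end{rem}

For $d=4$ we follow \cite{DO}, and the planar results \cite{BK,BCR} behind it, in cutting the walk into blocks and in producing large and small values by stretching and confining the path. The hard part of \cite{DO} bounds all moments of the Green energy of two walks and then decouples escape probabilities from Green's function. We avoid both steps. Escape probabilities enter only through the capacities of short blocks, and the remaining interaction is handled by a supermartingale and the familiar device of applying Jensen's inequality to a time average. Finer results, including the value of $c_\star$, are in \cite{AO4,AP} and are not reproved here.

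For $d\ge5$ we combine Le Gall's dyadic decomposition \cite{LG}, used for capacities in \cite{ASSd}, with the Skorokhod embedding as in \cite{BK,DO}. Because our blocks are short, a crude fourth moment bound replaces the induction on sharp moments in \cite{DO}. See \cite{CSS} for related invariance principles.

No result of \cite{DO} is used. Theorem \ref{T3} needs only textbook facts and two classical isoperimetric inequalities. For $d\ge4$ we also quote the moment estimates \eqref{in4}, \eqref{in5} and \eqref{in5b} from the papers on limit laws, on which \cite{DO} relies as well. Section \ref{S2} collects the tools, and Sections \ref{S3}, \ref{S4} and \ref{S5} prove the three theorems.

\section{Capacity and Green's function}\label{S2}

Throughout, $L:=\log_2n$, and $c,C$ are positive constants that may change from line to line. Let $G(x):=\sum_{t\ge0}P(S_t=x)$. We use the standard estimates (see \cite{LL})
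\begin{gather}
G(x)\asymp(1+|x|)^{2-d},\qquad G(x)\sim\frac3{2\pi|x|}\quad\text{if }d=3,\label{green}\\
P(S_t=x)\le Ct^{-d/2},\qquad P\big(\max_{s\le t}|S_s|\ge r\big)\le Ce^{-cr^2/t}.\label{heat}
\end{gather}
Let $\Pi$ be the transition operator of the walk, and let
\[
\En(f):=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2,
\]
which equals $\|f\|_2^2-\langle f,\Pi f\rangle$ for $f\in\ell^2$. For finitely supported signed measures put $G\nu:=G*\nu$ and $\G(\mu,\nu):=\langle\mu,G\nu\rangle$. The energy $\G(\nu):=\G(\nu,\nu)=\En(G\nu)$ is non-negative.

The equilibrium measure of $A$ is $e_A(x):=1_A(x)P^x(S_t\notin A\text{ for all }t\ge1)$. By the last exit decomposition, $\Phi_A(x):=Ge_A(x)$ is the probability that the walk from $x$ ever visits $A$. In particular $\Phi_A=1$ on $A$, and
\begin{equation}\label{cap}
\ca(A)=\G(e_A)=\En(\Phi_A)=\lim_{|z|\to\infty}\Phi_A(z)/G(z).
\end{equation}
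So capacity is monotone and subadditive, and $\ca(A)\le|A|$. We set
\[
V(A,B):=\ca(A)+\ca(B)-\ca(A\cup B).
\]

\begin{lem}\label{pot}
Let $A,B$ be finite sets and $\mu$ a positive measure of total mass $|\mu|$.
\begin{enumerate}
\item[(a)] If $G\mu\ge1$ on $A$, then $\ca(A)\le|\mu|$.
\item[(b)] If $\mu$ is supported on $B$, then $\langle\mu,1-\Phi_A\rangle^2\le\G(\mu)\,[\ca(A\cup B)-\ca(A)]$. In particular, $\ca(B)\ge|\mu|^2/\G(\mu)$.
\item[(c)] $V$ is non-negative, and it is monotone and subadditive in each argument. Also,
\[
\ca(A)\ca(B)\min_{x\in A,\,y\in B}G(x-y)\le V(A,B)\le2\G(e_A,e_B).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\ca(A)\le\langle e_A,G\mu\rangle=\langle\Phi_A,\mu\rangle\le|\mu|$.

(b) Let $\nu=e_{A\cup B}-e_A$. Since $\G(e_{A\cup B},e_A)=\ca(A)$, we have $\G(\nu)=\ca(A\cup B)-\ca(A)$. Also $\G(\mu,\nu)=\langle\mu,1-\Phi_A\rangle$, so the claim is the Cauchy--Schwarz inequality. For its special case take $A=\emptyset$.

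(c) By \eqref{cap}, $V(A,B)$ is the limit of $P^z(S\text{ visits both }A\text{ and }B)/G(z)$, which gives the first sentence. This probability is at least $\Phi_A(z)\min_A\Phi_B$, which gives the lower bound. For the upper bound, expand $\G(e_{A\cup B}-e_A-e_B)\ge0$.
\end{proof}

The energy bound in (b) is the classical one of \cite{JO73}. The next two lemmas are also standard. Let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\nabla^2$ in the unit ball of $\RR^d$, so that $\lambda_3=\pi^2/6$.

\begin{lem}\label{ball}
As $\rho\to\infty$, uniformly in $n$, the set $\R_n$ lies in some ball of radius $\rho$ centered at a lattice point with probability at least $c\exp(-(\lambda_d+o(1))n/\rho^2)$.
\end{lem}

\begin{proof}
We may take $n$ even. Let $f$ be the principal eigenfunction of the ball of radius $\rho$, extended by zero, restricted to $\Z^d$ and normalized in $\ell^2$. By Riemann sums, $\En(f)=(\lambda_d+o(1))\rho^{-2}$ and $\|f\|_1\|f\|_\infty\le C$. Let $\Pi_\rho$ be the restriction of $\Pi$ to the ball. Jensen's inequality for its spectral measure gives
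\[
(1-\En(f))^n\le\langle f,\Pi_\rho^nf\rangle\le C\max_xP^x(|S_t|\le\rho\text{ for all }t\le n).
\]
Now translate the starting point to the origin.
\end{proof}

\begin{lem}\label{bc}
Let $\mathcal A_n$ be events determined by the first $n$ steps, with $P(\mathcal A_n)\ge(\log n)^{-\gamma}$ for some $\gamma\in(0,1)$ and all large $n$. Almost surely, there are infinitely many $n$ such that $\mathcal A_n$ holds for the walk $(S_{s+t}-S_s)_{t\ge0}$ for some $s\le n(\log n)^{-3}$.
\end{lem}

\begin{proof}
Take $1<\kappa<1/\gamma$, $n_j=\lceil\exp(j^\kappa)\rceil$ and $s_j=n_1+\dots+n_{j-1}$. Then $s_j/n_j\le2j\exp(-(j-1)^{\kappa-1})$, which is eventually below $(\log n_j)^{-3}$. The intervals $(s_j,s_j+n_j]$ are disjoint and $\sum_jP(\mathcal A_{n_j})=\infty$, so the second Borel--Cantelli lemma applies.
\end{proof}

We use Lemma \ref{bc} together with the bounds
\begin{equation}\label{shift}
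0\le R_{s+n}-\ca(\R(s,s+n])\le R_s\le s.
\end{equation}

\section{LIL for SRW on $\Z^3$: Proof of Theorem \ref{T3}}\label{S3}

We first deduce the theorem from Proposition \ref{P3}. Taking $\rho=a\pi\sqrt{n/(6L)}$ in \eqref{low3} gives
\begin{equation}\label{low3b}
P\big(R_n\le a\,\hat h_3(n)\big)=(\log n)^{-a^{-2}+o(1)}.
\end{equation}
Along $n=\lfloor q^j\rfloor$ with $q>1$, the probabilities \eqref{up3} are summable if $a>1$, and those in \eqref{low3b} are summable if $a<1$. Since $R_n$ is non-decreasing, the Borel--Cantelli lemma and $a,q\to1$ yield $\limsup R_n/h_3(n)\le1$ and $\liminf R_n/\hat h_3(n)\ge1$.

The first of these bounds shows that $R_s=o(\hat h_3(n))$ almost surely for $s\le n(\log n)^{-3}$. The two opposite inequalities therefore follow from Lemma \ref{bc} and \eqref{shift}, using \eqref{up3} with $a<1$ and \eqref{low3b} with $a>1$.

It remains to prove the four bounds in Proposition \ref{P3}. Put $\psi:=\sqrt{2nL/3}$, so that $h_3(n)=\pi\psi/(3\log L)$.

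\subsection{The lower bound for the limsup}\label{ss31}

Fix $\alpha>a$ and let $\theta=3\alpha\psi/n$, so that $n\theta^2/6=\alpha^2L$. Under a new law $Q$, let the steps be i.i.d., with probabilities proportional to $e^{\theta x^1}$ on the six neighbors $x$ of the origin. Their mean is $(v,0,0)$, where $v\sim\theta/3=\alpha\psi/n$. Hence $nv^2\asymp L$.

For large $n$, a $Q$-step can be sampled by tossing a fair coin and making a SRW step on heads. So \eqref{heat} gives $Q(S_t=x)\le Ct^{-3/2}$. Splitting according to whether $|S_t|\le\sqrt t$, we get from \eqref{green} that
\begin{equation}\label{G2}
E_Q[G(S_t)^2]\le C/t,\qquad t\ge1.
\end{equation}
The same bound holds under $P$.

Fix $\eps\in(0,1)$ and let $t\ge v^{-2}$. By the fourth moment bound for i.i.d.\ sums, $Q(|S_t|<(1-\eps)vt)\le C_\eps(v^2t)^{-2}$. Using \eqref{G2} and Cauchy--Schwarz on this event, and \eqref{green} on its complement, we find that
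\[
E_QG(S_t)\le\frac{3+o(1)}{2\pi(1-\eps)vt}+\frac{C_\eps}{v^2t^{3/2}}.
\]
The last term sums to $O(1/v)$ over $t\ge v^{-2}$. By \eqref{G2}, the times $t<v^{-2}$ also contribute $O(1/v)$ to $\sum_tE_QG(S_t)$. Since $\eps$ is arbitrary, the occupation measure $\mu=\sum_{t=1}^n\delta_{S_t}$ satisfies
\[
E_Q\G(\mu)\le2n\sum_{t=0}^nE_QG(S_t)\le(1+o(1))\frac{3n\log(nv^2)}{\pi v}=(1+o(1))\frac{n^2}{\alpha h_3(n)}.
\]
Lemma \ref{pot}(b) gives $R_n\ge n^2/\G(\mu)$. So, by Markov's inequality,
\[
Q(R_n\ge ah_3(n))\ge1-a/\alpha-o(1).
\]
On the first $n$ steps, $\log(dQ/dP)=\theta S_n^1-n\log Ee^{\theta S_1^1}$. Under $Q$ this has mean $(\alpha^2+o(1))L$ and variance $O(L)$, so it is at most $(\alpha^2+o(1))L$ with $Q$-probability tending to one. Therefore $P(R_n\ge ah_3(n))\ge e^{-(\alpha^2+o(1))L}$. Letting $\alpha\downarrow a$ gives the lower bound in \eqref{up3}.

\subsection{The upper bound for the limsup}

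Fix $0<\alpha<a$, and again let $\theta=3\alpha\psi/n$. Put $b=\lceil L/\log L\rceil$ and $r=\alpha\psi/b$. Define $T_0=0$ and
\[
T_i=\inf\{t>T_{i-1}:|S_t-S_{T_{i-1}}|\ge r\}.
\]
Comparing power series, with $3(2k)!\ge6^kk!$, shows that $Ee^{\xi\cdot S_1}\le e^{|\xi|^2/6}$ for all $\xi\in\RR^3$. Averaging over the sphere $|\xi|=\theta$, we see that $e^{-\theta^2t/6}\sinh(\theta|S_t|)/(\theta|S_t|)$ is a supermartingale. Hence $Ee^{-\theta^2T_1/6}\le\theta r/\sinh(\theta r)$. Since $\theta r\to\infty$ and $\theta rb=2\alpha^2L$,
\begin{equation}\label{Tb}
P(T_b\le n)\le e^{\theta^2n/6}\Big(\frac{\theta r}{\sinh\theta r}\Big)^b=e^{-(\alpha^2+o(1))L}.
\end{equation}

Suppose now that $T_b>n$. Let $z_i=S_{T_i}$ for $i\ge0$ and $z_i=0$ for $i<0$. Set $w=\lceil b/\log b\rceil$ and $\mu=\sum_{i=-w}^{b+w}\delta_{z_i}$. Each $x\in\R_n$ is within distance $r$ of some $z_i$ with $0\le i<b$, and then $|x-z_{i+j}|\le(|j|+1)(r+1)$ for all $j$. By \eqref{green},
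\[
G\mu(x)\ge\sum_{|j|\le w}\frac{3+o(1)}{2\pi(|j|+1)r}=\frac{3+o(1)}{\pi r}\log L.
\]
As $|\mu|\sim b$, Lemma \ref{pot}(a) gives
\[
R_n\le(1+o(1))\frac{\pi br}{3\log L}=(\alpha+o(1))h_3(n).
\]
Thus \eqref{Tb} bounds $P(R_n\ge ah_3(n))$ for large $n$. Letting $\alpha\uparrow a$ completes the proof of \eqref{up3}.

\subsection{The upper bound for the liminf}

Apply Lemma \ref{pot}(a) to a point mass at the center of a lattice ball of radius $r$. By \eqref{green}, the ball has capacity at most $(2\pi/3+o(1))r$. Lemma \ref{ball} with radius $(1-\eps)\rho$, followed by $\eps\downarrow0$, then gives the lower bound on the probability in \eqref{low3}.

\subsection{The lower bound for the liminf}

The key estimate concerns a single block of time.

\begin{lem}\label{block}
For each $\eps\in(0,1/3)$ there are $T,\delta>0$ with the following property. If $\rho$ is large, $m=\lceil T\rho^2\rceil$ and $\ca(A)\le2\pi\rho/3$, then
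\[
P\big(\ca(A\cup\R_m)\le\ca(A)+\delta\rho\big)\le q:=e^{-(1-3\eps)\pi^2T/6}.
\]
\end{lem}

Given the lemma, let $N=\lfloor n/m\rfloor$ and $J=\lceil3/\delta\rceil$. Call $j\in\{1,\dots,N\}$ \emph{idle} if
\[
R_{(j-1)m}\le2\pi\rho/3\qquad\text{and}\qquad R_{jm}-R_{(j-1)m}\le\delta\rho.
\]
By the Markov property and translation invariance, $j$ is idle with conditional probability at most $q$, given the walk up to time $(j-1)m$. If $R_n\le2\pi\rho/3$, then at most $J$ indices fail to be idle. Hence
\[
P(R_n\le2\pi\rho/3)\le N^Jq^{N-J}=\exp\Big(-(1-3\eps+o(1))\frac{\pi^2n}{6\rho^2}\Big),
\]
because $J$ is fixed and $N\sim n/(T\rho^2)\to\infty$. Letting $\eps\downarrow0$ completes the proof of \eqref{low3}.

To prove Lemma \ref{block} we use two classical inequalities \cite{PS}. Let $\omega=4\pi/3$, let $|\cdot|$ denote volume, and let $u$ be a locally Lipschitz function on $\RR^3$ that tends to zero at infinity. The isocapacitary and Faber--Krahn inequalities state that
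\begin{align}
|\{u\ge1\}|\ge\omega r^3\quad&\Longrightarrow\quad\int|\nabla u|^2\ge4\pi r,\label{iso}\\
|\{u\ne0\}|\le\omega r^3\quad&\Longrightarrow\quad\int|\nabla u|^2\ge\frac{\pi^2}{r^2}\int u^2.\label{fk}
\end{align}

\begin{lem}\label{schr}
For each $\eps>0$ there is $\beta>0$ such that, if $\rho$ is large and $\ca(A)\le2\pi\rho/3$, then
\[
\En(f)+\frac\beta{\rho^2}\sum_x(1-\Phi_A(x))f(x)^2\ge(1-\eps)\frac{\pi^2}{6\rho^2}\|f\|_2^2\qquad\text{for all }f\in\ell^2(\Z^3).
\]
\end{lem}

\begin{proof}
Identify a function $g$ on $\Z^3$ with the step function equal to $g(x)$ on $x+[0,1)^3$. Let $g^*(y)=\int_{[0,1]^3}g(y+z)\,dz$, which is the trilinear interpolation of $g$. Each partial derivative of $g^*$ is an average of differences of $g$ along edges in that direction. On each unit cube, $|g^*-g|$ is at most the sum of the absolute differences along the edges of the cube. Hence
\begin{equation}\label{interp}
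\int|\nabla g^*|^2\le6\En(g),\qquad\|g^*-g\|_2^2\le C\En(g).
\end{equation}

Fix a small $\eta>0$ and let $D=\{\Phi_A\ge1-\eta\}\subset\RR^3$. By \eqref{cap} and \eqref{interp}, $\int|\nabla\Phi_A^*|^2\le4\pi\rho$. So \eqref{iso} gives $|\{\Phi_A^*\ge1-2\eta\}|\le(1-2\eta)^{-6}\omega\rho^3$. On the rest of $D$ we have $|\Phi_A^*-\Phi_A|\ge\eta$, so that part has volume at most $C\rho/\eta^2$. Thus, for large $\rho$,
\[
|D|\le(1+C\eta)\,\omega\rho^3.
\]

Take $\beta=8\eta^{-5}$. We may assume that $f\ge0$, that $\|f\|_2=1$, and that the left side of the claimed inequality is at most $2/\rho^2$. Then $\|f1_{D^c}\|_2\le\eta^2/2$ and $\|f^*-f\|_2\le C/\rho$. So $\|f^*-f1_D\|_2\le\eta^2$ for large $\rho$. Put $s=\eta\rho^{-3/2}$ and $u=(f^*-s)_+$. Then
\[
|\{u\ne0\}|\le|D|+\eta^4/s^2\le(1+C\eta)\,\omega\rho^3,\qquad
\|u\|_2\ge\|f^*1_D\|_2-s|D|^{1/2}\ge1-C\eta.
\]
By \eqref{interp} and \eqref{fk}, $6\En(f)\ge\int|\nabla u|^2\ge(1-C\eta)\pi^2/\rho^2$. It remains to take $\eta$ small.
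\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
Take $\beta$ from Lemma \ref{schr}. Let $W=\exp(-\beta\rho^{-2}(1-\Phi_A))$, viewed as a multiplication operator, and let $K=W^{1/2}\Pi W^{1/2}$. For $f\in\ell^2$ and $g=W^{1/2}f$, the inequality $e^y\ge1+y$ gives $\|f\|_2^2\ge\|g\|_2^2+\beta\rho^{-2}\sum(1-\Phi_A)g^2$. So, by Lemma \ref{schr},
\[
\langle f,Kf\rangle=\|g\|_2^2-\En(g)\le\|f\|_2^2-(1-\eps)\frac{\pi^2}{6\rho^2}\|g\|_2^2.
\]
Here $\|g\|_2^2\ge e^{-\beta/\rho^2}\|f\|_2^2$, and $K$ is symmetric with non-negative entries. Therefore $\|K\|\le\exp(-(1-2\eps)\pi^2/(6\rho^2))$ for large $\rho$.

Let $T\ge2$, $\mu=\sum_{t=1}^m\delta_{S_t}$ and $Z=\langle\mu,1-\Phi_A\rangle$. Let $p$ be the law of $S_{m_0}$, where $m_0=\lceil\rho^2\rceil$, and let $B$ be the lattice ball of radius $T^2\rho$ about the origin. By \eqref{heat}, $\|p\|_2\le C\rho^{-3/2}$ and $P(S_m\notin B)\le Ce^{-cT^3}$. Dropping the terms of $Z$ with $t<m_0$, we get
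\[
E\big[e^{-\beta Z/\rho^2};\,S_m\in B\big]\le\big\langle W^{1/2}p,\,K^{m-m_0}W^{1/2}1_B\big\rangle\le CT^3e^{-(1-2\eps)\pi^2T/6}.
\]
We can thus fix $T$ so large that $P(Z\le\rho^2/\beta)\le q/2$ for all large $\rho$.

If $Z>\rho^2/\beta$ and $\ca(A\cup\R_m)\le\ca(A)+\delta\rho$, then Lemma \ref{pot}(b) forces $\G(\mu)\ge\rho^3/(\beta^2\delta)$. By \eqref{G2} under $P$, we have $E\G(\mu)\le Cm^{3/2}$. So this event has probability at most $C\beta^2T^{3/2}\delta$, which is below $q/2$ for small $\delta$.
\end{proof}

\section{LIL for SRW on $\Z^4$: Proof of Theorem \ref{T4}}\label{S4}

Let $\varphi_n:=ER_n$ and $u_n:=n/(\log n)^2$. We quote three estimates from \cite[(1.4), Corollary 1.5, and Propositions 2.3 and 6.1]{ASS4}:
\begin{equation}\label{in4}
\varphi_n\sim\frac{\pi^2}8\frac n{\log n},\qquad\Var(R_n)\le Cu_n^2,\qquad2\varphi_n-\varphi_{2n}\sim\frac{\pi^2\log2}8\,u_{2n}.
\end{equation}
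The third is the mean of the single cross term $V(\R_n,\R(n,2n])$. Its constant appears there as $\frac{\pi^4}2\int_0^{1/2}\!\int_{1/2}^1(2\pi^2)^{-1}E|B_t-B_s|^{-2}\,dt\,ds$ for a standard Brownian motion $B$ in $\RR^4$, and $E|B_t-B_s|^{-2}=1/(2(t-s))$. The range in \cite{ASS4} includes $S_0$, which changes $R_n$ by at most one.

\begin{prop}\label{P4}
There are $c_1,c_2\in(0,\infty)$ such that, for each $\eps>0$ and all large $n$,
\begin{align}
P\big(\ov R_n\ge(1-\eps)h_4(n)\big)&\ge(\log n)^{-2/3},\label{4a}\\
P\big(\ov R_n\ge(1+\eps)h_4(n)\big)&\le(\log n)^{-3},\label{4b}\\
P\big(\ov R_n\le-c_1u_nL\big)&\ge(\log n)^{-2/3},\label{4c}\\
P\big(\ov R_n\le-c_2u_nL\big)&\le C(\log n)^{-3}.\label{4d}
\end{align}
\end{prop}

Theorem \ref{T4} follows from these bounds. Indeed, \eqref{4b} and \eqref{4d} are summable along $n_j=\lfloor e^{\sqrt j}\rfloor$. Since $n_{j+1}-n_j\le Cn_j/\log n_j$, subadditivity and \eqref{in4} give $\varphi_{n_{j+1}}-\varphi_{n_j}\le Cu_{n_j}$. By monotonicity,
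\[
\ov R_{n_j}-Cu_n\le\ov R_n\le\ov R_{n_{j+1}}+Cu_n\qquad\text{for }n_j\le n\le n_{j+1}.
\]
Hence, almost surely, $\limsup\ov R_n/h_4(n)\le1$ and $\liminf\ov R_n/(u_nL)\ge-c_2$. Lemma \ref{bc} and \eqref{shift}, where $s=o(u_n)$, turn \eqref{4a} and \eqref{4c} into $\limsup\ov R_n/h_4(n)\ge1$ and $\liminf\ov R_n/(u_nL)\le-c_1$. Finally, permuting the first $k$ steps changes $R_n$ by at most $k$. So the $\liminf$ is non-random by the Hewitt--Savage law.

To prove Proposition \ref{P4}, we cut $(0,n]$ into equal blocks. Their number will be a power of two bounded by a power of $\log n$. We may assume that it divides $n$, since rounding $n$ down changes $\ov R_n$ by $o(u_n)$. For $n=km$, let $A_j=\R((j-1)m,jm]$ and $U_j=\ca(A_j)$. The $U_j$ are i.i.d.\ copies of $R_m$, and $ku_m\sim u_n$. Setting $\Delta=\sum_jU_j-R_n=\sum_jV(A_1\cup\dots\cup A_{j-1},A_j)$, we have by Lemma \ref{pot}(c) that
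\begin{equation}\label{dec}
\ov R_n=\sum_{j=1}^k\ov U_j+E\Delta-\Delta,\qquad0\le\Delta\le\sum_{i<j}V(A_i,A_j).
\end{equation}
Telescoping the last estimate of \eqref{in4} over the dyadic scales between $m$ and $n$ gives
\begin{equation}\label{mean}
E\Delta=k\varphi_m-\varphi_n=\Big(\frac{\pi^2}8+o(1)\Big)u_n\log k.
\end{equation}

\subsection{The lower bound for the limsup}

Take $k\asymp L/\log L$, so that $E\Delta\sim h_4(n)$. Let $F_j$ be the event that
\[
S^1_{jm}-S^1_{(j-1)m}\ge\sqrt m,\qquad\max_{t\le m}|S_{(j-1)m+t}-S_{(j-1)m}|\le2\sqrt m,\qquad|\ov U_j|\le Mu_m.
\]
By Donsker's theorem, Chebyshev's inequality and \eqref{in4}, we can fix $M$ and $c_0>0$ so that $P(F_j)\ge c_0$ for large $n$. These events are independent, so $F=\bigcap_jF_j$ has probability at least $c_0^k=e^{-o(L)}$.

On $F$ we have $U_j\le Cm/\log m$, and $A_i,A_j$ are at distance at least $(j-i-4)\sqrt m$. So for $j-i\ge5$, Lemma \ref{pot}(c) and \eqref{green} give $V(A_i,A_j)\le Cu_m/(j-i)^2$. For $1\le j-i\le4$, the variable $V(A_i,A_j)$ depends on the steps in at most five blocks. By the monotonicity of $V$,
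\[
E[V(A_i,A_j)\mid F]\le c_0^{-5}EV(A_i,A_j)\le c_0^{-5}(2\varphi_{4m}-\varphi_{8m})\le Cu_m.
\]
Summing, we get $E[\Delta\mid F]\le Cu_n$. Given $F$, Markov's inequality and \eqref{dec} show that $\ov R_n\ge E\Delta-Cu_n$ with probability at least $1/2$. This proves \eqref{4a}.

\subsection{The upper bound for the limsup}

We need a one-sided exponential moment, which subadditivity provides.

\begin{lem}\label{mgf}
Let $Y_n=\ov R_n/u_n$. For some $\lambda>0$, we have $Ee^{\lambda Y_n}\le2$ for all $n\ge2$.
\end{lem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$ and $s=u_m/u_n$. Fix $n_0\ge4$ such that $s^2\le1/3$ for $n\ge n_0$. For small $\lambda$, the claim holds for the finitely many bounded variables $Y_n$ with $n<n_0$. For $n\ge n_0$, subadditivity and \eqref{in4} give $Y_n\le s(Y_m+Y_m')+C$, where $Y'_m$ is an independent copy of $Y_m$. Treating $y\ge0$ and $y<0$ separately, one checks that
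\[
e^{sy}\le1+sy+s^2(e^y-1-y+y^2/2),\qquad y\in\RR.
\]
Recall that $EY_m=0$ and $EY_m^2\le C$. If $Ee^{\lambda Y_m}\le2$, it follows that
\[
Ee^{\lambda Y_n}\le e^{C\lambda}\big(4/3+C\lambda^2\big)^2.
\]
This is at most $2$ for small $\lambda$, independently of $n$, so the claim follows by induction.
\end{proof}

Now take $k\asymp L$, so that again $E\Delta\sim h_4(n)$. By Lemma \ref{mgf}, for large $n$,
\[
P\Big(\sum_{j=1}^k\ov U_j\ge\eps u_mk\log k\Big)\le2^ke^{-\lambda\eps k\log k}\le e^{-3L}.
\]
Since $\Delta\ge0$ and $u_mk\log k\sim(8/\pi^2)h_4(n)$, the bound \eqref{4b} follows from \eqref{dec}.

\subsection{Positivity of $c_\star$}

Take $k=2$ and $\rho^2=3\lambda_4n/L$. By Lemma \ref{ball}, $\R_n$ lies in a ball of radius $\rho$ with probability at least $(\log n)^{-1/2}$. By Chebyshev's inequality and \eqref{4b}, outside an event of probability $O((\log n)^{-2})$,
\[
\varphi_m/2\le U_j\le\varphi_m+2h_4(m),\qquad j=1,2.
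\]
When both events occur, Lemma \ref{pot}(c) gives $\Delta=V(A_1,A_2)\ge c\varphi_m^2/\rho^2\ge cu_nL$. Then \eqref{dec} and \eqref{mean} yield $\ov R_n\le4h_4(m)+Cu_n-cu_nL$. As $h_4(m)=o(u_nL)$, this proves \eqref{4c}.

\subsection{Finiteness of $c_\star$}

The following lemma controls the long-range part of $\Delta$.

\begin{lem}\label{hardy}
Let $f(x)=(\rho^2+|x|^2)^{-1/2}$ and $\Gamma=\sum_{s=1}^n\sum_{t=0}^{n-1}f(S_{s+t}-S_s)^2$. For all large $\rho$ and all $n$,
\[
Ee^{\Gamma/(20n)}\le(1+n/\rho^2)^{1/4}.
\]
\end{lem}

\begin{proof}
In $\RR^4$ we have $\nabla^2f=-4f^3+3|x|^2f^5\le-f^3$, and the fourth derivatives of $f$ are $O(f^5)$. By Taylor's formula, $\Pi f\le f-f^3/8+Cf^5\le fe^{-f^2/10}$ for large $\rho$. So, with $H_n=\sum_{t<n}f(S_t)^2$, the process $f(S_n)e^{H_n/10}$ is a supermartingale. Each of the $n$ inner sums in $\Gamma$ has the law of $H_n$. By the inequalities of Jensen and Cauchy--Schwarz,
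\[
Ee^{\Gamma/(20n)}\le Ee^{H_n/20}\le\big(f(0)\,E[1/f(S_n)]\big)^{1/2}\le(1+n/\rho^2)^{1/4}.\qedhere
\]
\end{proof}

Take $k\asymp(\log n)^3$, and call an event \emph{negligible} if its probability is $O((\log n)^{-3})$. By \eqref{dec}, $-\ov R_n\le\Delta_1+\Delta_2$, where
\[
\Delta_1=\sum_{j<k}V(A_j,A_{j+1})-\sum_{j\le k}\ov U_j,\qquad\Delta_2=\sum_{j-i\ge2}V(A_i,A_j).
\]
By \eqref{in4}, $V(A_j,A_{j+1})=U_j+U_{j+1}-\ca(A_j\cup A_{j+1})$ has mean $O(u_m)$ and variance $O(u_m^2)$. Terms whose indices differ by at least two are independent. So $E\Delta_1\le Cu_n$ and $\Var(\Delta_1)\le Cu_n^2/k$, and $\Delta_1\le Cu_n$ outside a negligible event.

To bound $\Delta_2$, cut the walk further into $k^4$ pieces $B_a=\R((a-1)\ell,a\ell]$ of length $\ell=m/k^3$. Put $x_a=S_{a\ell}$ and $\rho=\sqrt\ell\log n$. By the subadditivity of $V$,
\[
\Delta_2\le\sum_{b-a\ge k^3}V(B_a,B_b).
\]
Call a pair in this sum \emph{close} if $|x_a-x_b|\le4\rho$. Since $V(B_a,B_b)\le\ell$, \eqref{heat} bounds the expected contribution of the close pairs by
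\[
\ell\cdot\frac n\ell\sum_{j\ge k^3}\frac{C\rho^4}{(j\ell)^2}\le\frac{Cn(\log n)^4}{k^3}\le\frac{Cu_n}{(\log n)^3}.
\]
So they contribute at most $u_n$ outside a negligible event.

By Lemma \ref{mgf}, $P(Y_\ell>\log\ell)\le2\ell^{-\lambda}$. Together with \eqref{heat} and a union bound, this shows that, outside a negligible event, every $B_a$ has capacity at most $C\ell/\log\ell$ and lies within distance $\rho$ of $x_a$. For a pair that is not close, all distances between $B_a$ and $B_b$ are then within a factor two of $|x_a-x_b|>4\rho$. Hence Lemma \ref{pot}(c) gives
\[
V(B_a,B_b)\le\frac{C\ell^2}{(\log\ell)^2|x_a-x_b|^2}\le\frac C{(\log n)^2}\sum_{(a-1)\ell<s\le a\ell}\ \sum_{(b-1)\ell<t\le b\ell}f(S_t-S_s)^2.
\]
These pairs therefore contribute at most $C\Gamma/(\log n)^2$. Since $n/\rho^2\le C(\log n)^{10}$, Lemma \ref{hardy} shows that $\{\Gamma\ge120nL\}$ is negligible. Thus $-\ov R_n\le Cu_nL$ outside a negligible event, which is \eqref{4d}.

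\section{LIL for SRW on $\Z^d$, $d\ge5$: Proof of Theorem \ref{T5}}\label{S5}

Set $v_n=\sqrt{n\log n}$ and $\gamma=1/2$ if $d=5$. Set $v_n=\sqrt n$ and $\gamma=1/3$ if $d\ge6$. By \cite[Theorem A]{Sch} and \cite[Lemma 3.3]{ASSd},
\begin{equation}\label{in5}
\Var(R_n)\sim\sigma_d^2v_n^2,\qquad0<\sigma_d<\infty.
\end{equation}
By \cite[Lemma 3.2]{ASSd}, for two independent walks $S,\tilde S$ started at the origin,
\begin{equation}\label{in5b}
\Big\|\sum_{x\in\{S_0,\dots,S_n\}}\ \sum_{y\in\{\tilde S_0,\dots,\tilde S_n\}}G(x-y)\Big\|_4\le Cn^\gamma.
\end{equation}

Call $I=((i-1)2^\ell,i2^\ell]$ a dyadic interval of level $\ell$, and write $\R(I)=\{S_t:t\in I\}$. For $\ell\ge1$, let $V_I=V(\R(I^-),\R(I^+))$, where $I^\pm$ are the two halves of $I$. At each level the $V_I$ are i.i.d. By Lemma \ref{pot}(c) and \eqref{in5b}, $\|V_I\|_4\le C2^{\gamma\ell}$. Let $X_\ell(n)$ be the sum of the centered capacities of $\R(I\cap(0,n])$ over all $I$ of level $\ell$.

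\begin{lem}\label{max}
For $1\le\ell\le r$,
\[
\Big\|\max_{n\le2^r}|X_\ell(n)-X_{\ell-1}(n)|\Big\|_4\le C2^{(r-\ell)/2}2^{\gamma\ell}.
\]
\end{lem}

\begin{proof}
The difference $X_{\ell-1}(n)-X_\ell(n)$ is the sum of $\ov V_I$ over the intervals $I\subset(0,n]$ of level $\ell$, plus a term from at most one incomplete interval. The sum obeys the stated bound by Doob's inequality and the fourth moment bound for i.i.d.\ sums. By the monotonicity of $V$, the extra term is at most $\max_I(V_I+EV_I)$ in absolute value. This maximum over $2^{r-\ell}$ intervals has $L^4$ norm at most $C2^{(r-\ell)/4}2^{\gamma\ell}$.
\end{proof}

Since $X_0=0$ and $X_r(n)=\ov R_n$ for $n\le2^r$, summing over $\ell$ gives
\begin{equation}\label{crude}
\Big\|\max_{n\le2^r}|\ov R_n|\Big\|_4\le Cr2^{r/2}.
\end{equation}

Let $p_r$ be the least integer with $2^{p_r}\ge r^6$, and let $\ell_r=r-p_r$. Fix $r_0\ge2$ such that $\ell_r\ge r/2$ for $r\ge r_0$. Take $(0,2^{r_0}]$ as a first block. For $r\ge r_0$, cut $(2^r,2^{r+1}]$ into $2^{p_r}$ blocks of length $2^{\ell_r}$. Denote the resulting blocks by $(t_{j-1},t_j]$, and let $\xi_j$ be the centered capacity of $\R(t_{j-1},t_j]$. The $\xi_j$ are independent, and $t_{j+1}/t_j\to1$. Put $\Sigma(n)=\sum_{t_j\le n}\xi_j$ and
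\[
D_r=\max_{2^r\le n\le2^{r+1}}\big|(\ov R_n-\ov R_{2^r})-(\Sigma(n)-\Sigma(2^r))\big|.
\]
The expression inside the maximum is the sum of three terms:
\begin{itemize}
\item minus the centered cross term $V(\R_{2^r},\R(2^r,n])$, where this cross term is at most $V_{(0,2^{r+1}]}$;
\item the difference $X_r-X_{\ell_r}$ at time $n-2^r$, for the walk started at time $2^r$;
\item the centered capacity of at most one incomplete block.
\end{itemize}
We use Lemma \ref{max} for the second term, and \eqref{crude} on each of the $2^{p_r}$ blocks for the third. This gives
\[
\|D_r\|_4\le C2^{\gamma r}+Cp_r2^{r/2}2^{-(1/2-\gamma)\ell_r}+C2^{p_r/4}\,r\,2^{\ell_r/2}\le Cv_{2^r}\frac{\log r}{\sqrt r}.
\]
Hence $\sum_rE(D_r/v_{2^r})^4<\infty$, and $D_r=o(v_{2^r})$ almost surely. Since $v_{2^r}$ grows geometrically, summing over $r$ yields
\begin{equation}\label{approx}
\ov R_n-\Sigma(n)=o(v_n)\qquad\text{almost surely}.
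\end{equation}

It remains to prove the LIL for $\Sigma$. Since $\ell_r\sim r$, \eqref{in5} gives $E\xi_j^2\sim\sigma_d^2(v_{t_j}^2-v_{t_{j-1}}^2)$. So $s_j^2:=\sum_{i\le j}E\xi_i^2\sim\sigma_d^2v_{t_j}^2$. By \eqref{crude},
\[
\sum_{j\ge2}\frac{E\xi_j^4}{s_j^4}\le C\sum_r2^{p_r}\frac{r^42^{2\ell_r}}{2^{2r}}\le C\sum_rr^{-2}<\infty.
\]
The Skorokhod embedding represents the sequence $\Sigma(t_j)$, in law, as $B(\tau_j)$ for a standard Brownian motion $B$. The increments $\tau_j-\tau_{j-1}$ are independent, with mean $E\xi_j^2$ and second moment at most $CE\xi_j^4$. By Kolmogorov's criterion for the strong law, $\tau_j/s_j^2\to1$ almost surely. In particular, $\tau_{j+1}/\tau_j\to1$.

By Strassen's functional LIL \cite{St}, almost surely, $B(t)/\sqrt{2t\log_2t}$ has $\limsup$ equal to $1$ and $\liminf$ equal to $-1$ along every sequence that tends to infinity with consecutive ratios tending to one. Since $\sqrt{2\tau_j\log_2\tau_j}\sim h_d(n)$ for $t_j\le n<t_{j+1}$, the LIL \eqref{lil} holds for $\Sigma(n)$. By \eqref{approx}, it holds for $\ov R_n$. \qed

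\begin{thebibliography}{99}

\bibitem{AO4} A. Adhikari and I. Okada. Moderate deviations for the capacity of the random walk range in dimension four. arXiv:2310.07685.

\bibitem{AO3} A. Adhikari and I. Okada. Strassen's LIL and a phase transition for the capacity of the random walk under diameter constraints. arXiv:2503.12728.

\bibitem{AP} A. Adhikari and J. Park. Capacity of the range of random walk: Moderate deviations in dimensions 4 and 5. arXiv:2507.05585.

\bibitem{ASSd} A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\Z^d$. \emph{Trans. Amer. Math. Soc.} 370 (2018). arXiv:1602.03499.

\bibitem{ASS4} A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\Z^4$. \emph{Ann. Probab.} 47 (2019). arXiv:1611.04567.

\bibitem{BCR} R. F. Bass, X. Chen and J. Rosen. Moderate deviations for the range of planar random walks. \emph{Mem. Amer. Math. Soc.} 198 (2009).

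\bibitem{BK} R. F. Bass and T. Kumagai. Laws of the iterated logarithm for the range of random walks in two and three dimensions. \emph{Ann. Probab.} 30 (2002), 1369--1396.

\bibitem{BC} N. Berestycki and R. Cerf. The random walk penalised by its range in dimensions $d\ge3$. arXiv:1811.04700.

\bibitem{Ch} Y. Chang. Two observations on the capacity of the range of simple random walks on $\Z^3$ and $\Z^4$. \emph{Electron. Commun. Probab.} 22 (2017).

\bibitem{CSS} W. Cygan, N. Sandri\'c and S. \v Sebek. Invariance principle for the capacity and the cardinality of the range of stable random walks. arXiv:1910.09831.

\bibitem{DO} A. Dembo and I. Okada. Capacity of the range of random walk: The law of the iterated logarithm. arXiv:2208.02184. Our references are to the arXiv text.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. On the number of distinct sites visited by a random walk. \emph{Comm. Pure Appl. Math.} 32 (1979).

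\bibitem{JO68} N. C. Jain and S. Orey. On the range of random walk. \emph{Israel J. Math.} 6 (1968).

\bibitem{JO73} N. C. Jain and S. Orey. Some properties of random walk paths. \emph{J. Math. Anal. Appl.} 43 (1973).

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LG} J.-F. Le Gall. Propri\'et\'es d'intersection des marches al\'eatoires I. \emph{Comm. Math. Phys.} 104 (1986).

\bibitem{PS} G. P\'olya and G. Szeg\H o. \emph{Isoperimetric Inequalities in Mathematical Physics}. Princeton University Press, 1951.

\bibitem{Sch} B. Schapira. Capacity of the range in dimension 5. \emph{Ann. Probab.} 48 (2020). arXiv:1904.11183.

\bibitem{St} V. Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964).

\end{thebibliography}

\end{document}
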